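\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\SRCT}{\operatorname{SRCT}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\po}{\preccurlyeq_\alpha}
\newcommand{\hn}{H_n(0)}
\newcommand{\sgrp}{\mathfrak{S}}
\newcommand{\smodule}{\mathbf{S}}

\begin{document}

\title[Composition tableaux and rank-unimodality]{Composition tableaux, Young's lattice and the failure of rank-unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $0$-Hecke action of Tewari and van Willigenburg splits the standard reverse composition tableaux of a given shape into classes, each isomorphic to an interval of the weak Bruhat order. They conjectured that every class is rank-unimodal. We disprove this by identifying a family of classes with intervals of Young's lattice. The conjecture fails in every size $n\geq 18$, even when the class is canonical and the module of the quasisymmetric Schur function is indecomposable.

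We then show that at least a constant times $n^2$ shapes of size $n$ have a valley whose depth is linear in $n$. In the other direction, we observe that every class is rank-unimodal up to a factor of $n^3/6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The study of rank-unimodality goes back to the invariant theory of binary forms and to Sylvester's 1878 proof \cite{sylvester} that the coefficients of a Gaussian polynomial first rise and then fall. These coefficients count the partitions inside a rectangle by size, and their unimodality has since been explained by the hard Lefschetz theorem \cite{stanley}, by linear algebra \cite{proctor} and by a combinatorial construction \cite{ohara}. The property is delicate, however. Stanton \cite{stanton} discovered that it fails when the rectangle is replaced by the diagram of $(8,8,4,4)$, and found infinite families of such diagrams with four rows. Zbarsky \cite{zbarsky} enlarged these families, and Stanley and Zanello \cite{stanley-zanello} found their counterparts among shifted diagrams.

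Another source of graded lattices is the $0$-Hecke algebra $\hn$, whose modules have quasisymmetric functions as their characteristics \cite{DKLT}. Tewari and van Willigenburg \cite{TvW} constructed modules $\smodule_\alpha$ whose characteristics are the quasisymmetric Schur functions of \cite{HLMvW}. They decomposed $\smodule_\alpha$ according to an equivalence relation on tableaux and proved that each class is an interval of the weak Bruhat order. The summands were later shown to be indecomposable \cite{konig}, and have been placed in the wider settings of weak Bruhat interval modules \cite{JKLO} and poset modules \cite{CKO}.

The paper \cite{TvW} ends by asking which intervals occur as classes, and conjectures that all of them are rank-unimodal. Stanton's examples do not decide this by themselves, because the classes are very special intervals. We show that a family of four-row diagrams does occur, and deduce that the conjecture is false. Our result settles the conjecture but falls short of the larger question, since we do not classify the intervals that occur.

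The remaining sections are arranged as follows. Section~\ref{sec:background} recalls the definitions and the conjecture. In Section~\ref{sec:young} we identify a family of classes with intervals of Young's lattice (Theorem~\ref{the:young}), and in Section~\ref{sec:ranks} we compute their rank numbers near the maximum. Section~\ref{sec:failure} contains the counterexamples (Theorem~\ref{the:counter}) and shows that they are numerous and have deep valleys (Theorem~\ref{the:deep}). Section~\ref{sec:weak} gives a weak form of the conjecture that holds for all classes (Proposition~\ref{prop:weak}). We close with some open problems.

\section{Background}\label{sec:background}

\subsection{Composition tableaux}
A \emph{composition} $\alpha=(\alpha_1,\ldots,\alpha_\ell)\vDash n$ is a list of positive integers with sum $n$. We write $j^m$ for $m$ consecutive parts equal to $j$. The diagram of $\alpha$ is left-justified and has $\alpha_i$ cells in its $i$-th row from the top. The cell in row $i$ and column $k$ is $(i,k)$.

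\begin{definition}\cite{HLMvW}\label{def:SRCT}
A \emph{standard reverse composition tableau} (\emph{SRCT}) of shape $\alpha\vDash n$ is a bijection $\tau$ from the cells of $\alpha$ to $\{1,\ldots,n\}$ with the following properties.
\begin{enumerate}
\item Rows decrease from left to right.
\item The first column increases downwards.
\item \emph{Triple rule:} whenever $i<j$ and $\tau(i,k)>\tau(j,k+1)$, the cell $(i,k+1)$ belongs to $\alpha$ and $\tau(i,k+1)>\tau(j,k+1)$.
\end{enumerate}
The set of these tableaux is $\SRCT(\alpha)$.
\end{definition}

\subsection{The $0$-Hecke action and its classes}
An entry $i$ of $\tau$ is a \emph{descent} if $i+1$ lies weakly to its right. The descent is \emph{attacking} if $i+1$ lies in the same column as $i$, or in the next column and a strictly lower row. The operator $\pi_i$ fixes $\tau$ if $i$ is not a descent, sends $\tau$ to $0$ if $i$ is an attacking descent, and otherwise interchanges $i$ and $i+1$. We call this last move a \emph{flip}.

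By \cite[Theorem 3.2]{TvW} these operators make the span $\smodule_\alpha$ of $\SRCT(\alpha)$ an $\hn$-module. In particular, a flip of an SRCT is an SRCT. We write $\tau\po\tau'$ if $\tau'$ is obtained from $\tau$ by a sequence of flips.

Two SRCTs of shape $\alpha$ lie in the same \emph{class} if each column has its entries in the same relative order in both. The \emph{canonical class} $E_\alpha$ consists of the SRCTs whose columns all increase downwards. Reading the columns of $\tau$ downwards, from left to right, gives a permutation $\col_\tau\in\sgrp_n$.

\begin{theorem}\cite[Theorem 6.18]{TvW}\label{the:interval}
For every class $E$, the map $\tau\mapsto\col_\tau$ is an isomorphism from $(E,\po)$ onto an interval of the left weak Bruhat order on $\sgrp_n$.
\end{theorem}

A composition is \emph{simple} if, whenever $i<j$ and $\alpha_i\geq\alpha_j\geq2$, some part strictly between positions $i$ and $j$ equals $\alpha_j-1$.

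\begin{theorem}\cite[Theorem 7.8]{TvW}\label{the:simple}
The module $\smodule_\alpha$ is indecomposable if and only if $\alpha$ is simple.
\end{theorem}

Given a graded poset, let $r_k$ be its number of elements of rank $k$, and put $\Delta_k=r_k-r_{k-1}$. The poset is \emph{rank-unimodal} if the sequence $r_0,r_1,\ldots$ weakly increases and then weakly decreases. It has a \emph{valley} at $k$ if $\Delta_k<0<\Delta_{k+1}$, and the \emph{depth} of the valley is $\min(-\Delta_k,\Delta_{k+1})$. A poset with a valley is not rank-unimodal.

\begin{conjecture}\cite[Conjecture 10.1]{TvW}\label{con:TvW}
For every composition $\alpha$ and every class $E\subseteq\SRCT(\alpha)$, the poset $(E,\po)$ is rank-unimodal.
\end{conjecture}

\subsection{Young's lattice}
For a partition $\lambda$, let $Y(\lambda)$ be the set of partitions contained in $\lambda$, ordered by inclusion and graded by size. Let $p_d(j)$ be the number of partitions of $j$ into at most $d$ parts, with $p_d(j)=0$ for $j<0$. It is classical that $p_3(j)$ is the integer nearest to $(j+3)^2/12$ \cite[Chapter 6]{andrews-eriksson}, and this remains true for $j=-1$. The squares modulo $12$ are $0,1,4,9$, so
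\begin{equation}\label{eq:p3}
-4\leq 12p_3(j)-(j+3)^2\leq 3\qquad\text{for } j\geq-1.
\end{equation}

\section{Intervals of Young's lattice from SRCTs}\label{sec:young}

The shapes we need have only two rows of length greater than one. Fix integers $a,d\geq1$ and $b,c\geq0$, and set
\begin{equation}\label{eq:alpha}
\alpha=(1^b,2,1^{a-1},d+2,1^c),\qquad L=a+b+1.
\end{equation}
Then $\alpha$ has size $L+d+2+c$, and its longest row is row $L$.

Given a filling of $\alpha$, let $x_i$ be the entry in $(i,1)$. Let $y$ be the entry in $(b+1,2)$, and write row $L$ from left to right as
$$x_L,\ w,\ z_d,\ z_{d-1},\ \ldots,\ z_1.$$

\begin{lemma}\label{lem:chains}
A bijective filling of $\alpha$ is an SRCT if and only if
\begin{gather}
x_1<\cdots<x_b<y<x_{b+1}<\cdots<x_{L-1}<w<x_L<\cdots<x_{L+c},\label{eq:chain1}\\
z_1<\cdots<z_d<w\qquad\text{and}\qquad y<z_d.\label{eq:chain2}
\end{gather}
\end{lemma}

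\begin{proof}
The first two conditions of Definition~\ref{def:SRCT} say that the $x_i$ increase, that $y<x_{b+1}$, and that $z_1<\cdots<z_d<w<x_L$. We examine the triple rule according to the entry in the cell $(j,k+1)$.

If this entry is $y$, then all rows above it have length $1$. The rule therefore says that $x_i<y$ for $i\leq b$.

If it is $z_d$, then $k=2$, and the only row above that reaches column $2$ is row $b+1$. That row does not reach column $3$, so the rule says that $y<z_d$.

If it is $z_i$ with $i<d$, then $k\geq3$. No row above reaches column $k$, so there is no condition.

If it is $w$, then the rule says that $x_i<w$ for all $i<L$ with $i\neq b+1$, and that either $x_{b+1}<w$ or $y>w$. The second alternative is excluded by $y<z_d<w$.

Together these conditions are exactly \eqref{eq:chain1} and \eqref{eq:chain2}.
\end{proof}

Thus an SRCT of shape $\alpha$ is a shuffle of two chains subject to one further inequality, and we can now identify the partial order.

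\begin{theorem}\label{the:young}
Let $\alpha$ and $L$ be as in \eqref{eq:alpha}. Then $\smodule_\alpha$ is indecomposable, $\SRCT(\alpha)$ is the single class $E_\alpha$, and
$$(E_\alpha,\po)\cong Y(L^{d-1},a).$$
\end{theorem}

\begin{proof}
The only parts of $\alpha$ exceeding $1$ are $2$ and $d+2$, in increasing order. Hence $\alpha$ is simple and Theorem~\ref{the:simple} applies. By Lemma~\ref{lem:chains} we have $y<w$, so every column of every SRCT of shape $\alpha$ increases downwards. This gives $\SRCT(\alpha)=E_\alpha$.

Let $U=\{x_1,\ldots,x_{L-1},y\}$, a set of $L$ entries. By Lemma~\ref{lem:chains} the entries $w,x_L,\ldots,x_{L+c}$ are the largest in the tableau, and the relative order within $U$ is fixed. So a tableau is determined by the numbers
$$\nu_j=|\{u\in U: u>z_j\}|\qquad(1\leq j\leq d).$$
Shuffles of $U$ with $z_1<\cdots<z_d$ correspond bijectively to sequences $L\geq\nu_1\geq\cdots\geq\nu_d\geq0$. Exactly $L-1-b=a$ elements of $U$ exceed $y$, so the inequality $y<z_d$ is equivalent to $\nu_d\leq a$. Hence $\tau\mapsto\nu$ is a bijection from $E_\alpha$ to $Y(L^{d-1},a)$.

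It remains to show that flips correspond to adding a cell. A flip produces an SRCT, so it preserves \eqref{eq:chain1} and \eqref{eq:chain2}. It must therefore interchange some $u\in U$ with some $z_j$. Since $z_j$ lies strictly right of $u$, the descent is $u$ and $z_j=u+1$. Thus the flip increases $\nu_j$ by one and leaves the other parts unchanged.

Conversely, suppose that increasing $\nu_j$ by one gives an element of $Y(L^{d-1},a)$. Then $z_j=u+1$ for some $u\in U$, and we do not have both $u=y$ and $j=d$. In all other cases $z_j$ lies at least two columns to the right of $u$. So $u$ is a non-attacking descent, and the flip at $u$ increases $\nu_j$ by one.
\end{proof}

\begin{example}\label{ex:124}
For $\alpha=(1,2,4)$ we have $a=b=1$, $d=2$ and $L=3$, so $E_\alpha\cong Y(3,1)$ has seven elements. Its least and greatest elements, which correspond to $\varnothing$ and $(3,1)$, are as follows.
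$$\begin{array}{cccc}1\\3&2\\7&6&5&4\end{array}\qquad\qquad
\begin{array}{cccc}2\\5&3\\7&6&4&1\end{array}$$
\end{example}

\section{Rank numbers near the maximum}\label{sec:ranks}

From now until the end of Section~\ref{sec:failure} we take $d=4$ and write $A=a+1$. The numbers $r_k$ and $\Delta_k$ refer to $Y(L,L,L,a)$.

\begin{lemma}\label{lem:exact}
If $0\leq k\leq\min(2L+1,L+3A)$, then
\begin{equation}\label{eq:rk}
r_k=p_4(k)-\sum_{j=0}^{k-L-1}p_3(j)-p_4(k-4A).
\end{equation}
Consequently, for positive indices in this range,
\begin{align}
\Delta_{2m}&=p_3(m)-p_3(m-2A)-p_3(2m-L-1),\label{eq:even}\\
\Delta_{2m-1}&=p_3(m-2)-p_3(m-2-2A)-p_3(2m-L-2).\label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
From the partitions $\nu$ of $k$ with at most four parts, we must remove those with $\nu_1>L$ and those with $\nu_4\geq A$. No partition has both properties, since it would have size at least $L+1+3A$.

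Subtracting $A$ from every part shows that there are $p_4(k-4A)$ partitions of the second kind. A partition of the first kind is determined by $(\nu_2,\nu_3,\nu_4)$, which has size at most $k-L-1$. Because $k-L-1\leq L$, every partition of such a size with at most three parts occurs. This proves \eqref{eq:rk}.

Next, $p_4(k)-p_4(k-1)$ counts the partitions of $k$ into parts $2$, $3$ and $4$. If $k=2m$, then the number of parts equal to $3$ is even. Merging them in pairs and halving every part gives a partition of $m$ into parts $1$, $2$ and $3$, so the count is $p_3(m)$. If $k=2m-1$, then we first remove a part equal to $3$, and the count is $p_3(m-2)$. Taking differences in \eqref{eq:rk} now gives \eqref{eq:even} and \eqref{eq:odd}.
\end{proof}

The following approximation shows how the parity of $k$ affects $\Delta_k$.

\begin{lemma}\label{lem:approx}
Suppose that $\max(4A,L+1)\leq k\leq\min(2L+1,L+3A)$, and put $t=k-L-A+2$. Then $12\Delta_k$ differs by at most $11$ from
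$$\begin{cases}A(2L-3A+8)-t^2&\text{if $k$ is even,}\\ A(2L-3A+2)-t^2&\text{if $k$ is odd.}\end{cases}$$
\end{lemma}

\begin{proof}
All arguments of $p_3$ in \eqref{eq:even} and \eqref{eq:odd} are at least $-1$. By \eqref{eq:p3}, replacing each $12p_3(j)$ by $(j+3)^2$ changes $12\Delta_k$ by at most $3+4+4=11$. The result of this replacement is
$$2A(k+6-2A)-(k-L+2)^2\qquad\text{or}\qquad 2A(k+3-2A)-(k-L+2)^2$$
according as $k$ is even or odd. Now substitute $k=t+L+A-2$.
\end{proof}

\section{The failure of rank-unimodality}\label{sec:failure}

Our first counterexamples use a known mechanism. The poset $Y(L,L,L,L)$ has equally many elements in ranks $2L-2$ and $2L-1$, so removing a few partitions can create a valley. This is the argument of \cite[Section 2]{stanley-zanello} for shifted diagrams, and nonunimodal four-row diagrams go back to Stanton \cite{stanton}. The new ingredient is Theorem~\ref{the:young}, which transfers the phenomenon to SRCTs.

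\begin{theorem}\label{the:counter}
Let $a\geq4$ and $c\geq0$, and let
$$\alpha=(1^{a+3},2,1^{a-1},6,1^c).$$
Then $(E_\alpha,\po)$ has a valley at rank $4a+7$. Hence Conjecture~\ref{con:TvW} is false. For every $n\geq18$ it fails for the canonical class of a composition $\alpha\vDash n$ such that $\smodule_\alpha$ is indecomposable.
\end{theorem}

\begin{proof}
Here $L=2a+4=2A+2$, and Theorem~\ref{the:young} gives $E_\alpha\cong Y(L,L,L,a)$. Since $L\leq3A$, we may take $m=L$ in Lemma~\ref{lem:exact}. We obtain
$$\Delta_{2L-1}=-p_3(0)=-1,\qquad \Delta_{2L}=p_3(L)-p_3(L-1)-p_3(2).$$
The difference $p_3(L)-p_3(L-1)$ counts the partitions of $L$ into parts $2$ and $3$. As $L$ is even, there are $\lfloor L/6\rfloor+1$ of them. Therefore $\Delta_{2L}=\lfloor L/6\rfloor-1$, which is positive because $L\geq12$. So there is a valley at $2L-1=4a+7$.

For the last assertion, take $a=4$ and $c=n-18$.
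\end{proof}

\begin{example}\label{ex:18}
Let $\alpha=(1^7,2,1^3,6)\vDash18$, so that $E_\alpha\cong Y(12,12,12,4)$. Then \eqref{eq:rk} gives
\begin{align*}
r_{22}&=136-53-2=81,\\
r_{23}&=150-67-3=80,\\
r_{24}&=169-83-5=81.
\end{align*}
\end{example}

The valleys in Theorem~\ref{the:counter} have depth $1$ and lie on one line in the $(a,L)$-plane. In fact, valleys of linear depth occur for a positive proportion of the parameters.

\begin{theorem}\label{the:deep}
Let $A=a+1\geq45$. There are at least $\lfloor A/12\rfloor$ integers $L$ with $2A<L<3A$ such that, for every $c\geq0$, the canonical class of
$$(1^{L-A},2,1^{a-1},6,1^c)$$
has a valley of depth at least $(A-44)/48$.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:young} it suffices to find such valleys in $Y(L,L,L,a)$. Let $I$ be the set of integers $t$ for which $s_t=(2t+1)/A$ lies in $[\frac52,3]$. It consists of at least $\lfloor A/4\rfloor$ consecutive integers.

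For $t\in I$, let $L_t$ be the unique integer such that $L_t+t+A$ is odd and
$$X_t=\frac{t^2}{A}-2L_t+3A-2\quad\text{lies in}\quad\left[\tfrac14,\tfrac{17}4\right).$$
Call $t$ \emph{good} if $X_t\leq\frac{23}4-s_t$.

We first show that a good $t$ yields a valley. Write $L=L_t$, and let $k=t+L+A-2$, which is odd. Since $X_t\leq\frac{13}4$ and $t-A\geq\frac A4-\frac12$, we have
$$L-(t+A-2)=\frac{(t-A)^2}{2A}+1-\frac{X_t}2\geq0.$$
It follows that $k\leq2L$ and $L>2A$. From $t<\frac32A$ we obtain $L<3A$ and $k+1\leq L+3A$. Moreover $k\geq2(t+A-2)\geq4A>L+1$. Thus Lemma~\ref{lem:approx} applies to both $k$ and $k+1$, and gives
\begin{align*}
-12\Delta_k&\geq t^2-A(2L-3A+2)-11\\
&=AX_t-11\geq\tfrac A4-11,\\
12\Delta_{k+1}&\geq A(2L-3A+8)-(t+1)^2-11\\
&=A(6-s_t-X_t)-11\geq\tfrac A4-11.
\end{align*}
This is a valley of the required depth.

Next we show that if $t,t+1,t+2\in I$, then $t$ or $t+2$ is good. Suppose that $t$ is not good, so that $\frac{23}4-s_t<X_t<\frac{17}4$. The integers $L_t$ and $L_{t+2}$ have the same parity, and therefore
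$$X_{t+2}\equiv X_t+s_t+s_{t+1}-8\pmod 4.$$
The right-hand side lies strictly between $s_{t+1}-\frac94\geq\frac14$ and $s_t+s_{t+1}-\frac{15}4\leq\frac94$. Hence it equals $X_{t+2}$, and $t+2$ is good because $\frac94<\frac{23}4-s_{t+2}$. It follows that $I$ contains at least $\lfloor A/12\rfloor$ good integers.

Finally, the integers $L_t$ are distinct. Indeed, if $L_t=L_{t'}$ with $t<t'$, then $t'-t$ is even. This gives $X_{t'}-X_t\geq s_t+s_{t+1}\geq5$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:many}
There is a constant $\kappa>0$ such that, for all sufficiently large $n$, at least $\kappa n^2$ simple compositions of $n$ have a canonical class with a valley of depth at least $\kappa n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:deep} to every integer $A$ with $n/6\leq A\leq n/4$, and take $c=n-L-6$. Distinct pairs $(A,L)$ give distinct compositions.
\end{proof}

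\section{A weak form of rank-unimodality}\label{sec:weak}

Although valleys exist, they cannot be exponentially deep in ratio. This follows quickly from the work of Bubley and Dyer on sampling linear extensions, which we recall first.

Let $P$ be a poset with $n\geq2$ elements, and put $\gamma=6/(n^3-n)$. Consider the following Markov chain on the linear extensions of $P$. Choose $i\in\{1,\ldots,n-1\}$ with probability $\gamma\, i(n-i)$. Then, with probability $\frac12$, interchange the elements in positions $i$ and $i+1$ provided that they are incomparable.

\begin{theorem}\cite{bubley-dyer}\label{the:BD}
There is a metric $\delta$ on the linear extensions of $P$ such that one step of the chain from any two states $u$ and $v$ can be coupled so that the expected distance afterwards is at most $(1-\gamma)\delta(u,v)$.
\end{theorem}

\begin{proposition}\label{prop:weak}
Let $\alpha\vDash n\geq2$, and let $E\subseteq\SRCT(\alpha)$ be any class. Its rank numbers satisfy
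$$r_j\geq\frac{6}{n^3-n}\min(r_i,r_k)\qquad\text{for all } i<j<k.$$
\end{proposition}

\begin{proof}
By Theorem~\ref{the:interval} we may replace $E$ by a weak Bruhat interval $[\sigma,\rho]$. This interval consists of the permutations whose inversion set contains that of $\sigma$ and is contained in that of $\rho$ \cite[Proposition 3.1.3]{bjorner-brenti}. These conditions prescribe the relative order of the values in certain pairs of positions. Hence $[\sigma,\rho]$ is the set of linear extensions of a poset on the $n$ positions. A move of the chain above interchanges two consecutive values, and so changes the rank by one.

The transition matrix of the chain is symmetric. By Theorem~\ref{the:BD} it multiplies the Lipschitz constant of every function by at most $1-\gamma$. Applying this to its nonconstant eigenfunctions shows that its spectral gap is at least $\gamma$.

Let $S$ be the set of elements of rank at most $j$. The chain can leave $S$ only from rank $j$, and then with probability at most $\frac12$. The variational characterization of the spectral gap, applied to the indicator function of $S$, therefore gives
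$$\gamma\,\frac{|S|\,|E\setminus S|}{|E|^2}\leq\frac{r_j}{2|E|}.$$
Thus $r_j\geq\gamma\min(|S|,|E\setminus S|)\geq\gamma\min(r_i,r_k)$.
\end{proof}

\section{Further avenues}\label{sec:further}

Several questions remain. We do not know whether $18$ is the least size in which Conjecture~\ref{con:TvW} fails, nor whether a class can have more than two peaks. The latter question parallels a conjecture of Stanley and Zanello for shifted diagrams \cite{stanley-zanello}. There is also a wide gap between Theorem~\ref{the:deep} and Proposition~\ref{prop:weak}, and it would be interesting to know whether the factor $6/(n^3-n)$ can be replaced by an absolute constant.

Our counterexamples have six columns, and the conjecture may survive for narrower shapes. Even three columns would be difficult. Consider the class of shape $(3^m)$ whose second and third columns decrease downwards. Its first column holds the $m$ largest entries, and the other two columns are constrained only by their rows. This class is therefore isomorphic to $Y(m-1,\ldots,2,1)$, whose rank-unimodality was conjectured by Stanton \cite{stanton}. Finally, the problem from \cite{TvW} of describing all intervals that arise as classes is open, and a natural first step would be to determine the distributive ones.

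\end{document}
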